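\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\para}{\mathbin{\!/\mkern-5mu/\!}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\tF}{\tilde{\mathcal{F}}}
\newcommand{\tL}{\tilde{\mathcal{L}}}
\newcommand{\tPhi}{\tilde{\Phi}}
\newcommand{\hPhi}{\hat{\Phi}}

\begin{document}

\title[A short proof of the classification by slidings]{A short proof of the classification of plane foliations by sliding invariants}
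\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Truong showed that holonomy, Camacho--Sad indices and slidings classify, up to conjugacies tangent to the identity, the non-dicritical germs of plane foliations with non-rational indices. We give a short and elementary proof. The slidings are used only in a formal computation, and convergence comes from the maximum principle. No analytic linearization or classification theorem for reduced singularities is needed.
\end{abstract}

\maketitle

\section{Introduction}

Thom asked whether the separatrices of a germ of plane foliation and their holonomy determine its analytic type. Moussu \cite{Mou} showed that the holonomy of the exceptional divisor of a desingularization must be taken into account, and Mattei's work on unfoldings \cite{Mat} shows that even this is insufficient in general. For non-dicritical foliations with non-rational indices, Truong \cite{Tru} found the missing invariant, the \emph{set of slidings}, by comparing the foliation with an auxiliary dicritical one. Such pairs are also studied in \cite{JOV}, for a single blowing-up and under genericity assumptions. The purpose of this note is to simplify the proof of Truong's classification theorem. We begin with his definitions.

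\subsection{Preliminaries}
Let $\FF$ be a germ of singular holomorphic foliation in $(\C^2,0)$ and let
$$\sigma:(M,\DD)\to(\C^2,0),\qquad \DD=\sigma^{-1}(0),$$
be its desingularization \cite{Sei}. This is a composition of blowing-ups at singular points, beginning with the origin, such that $\tF=\sigma^*\FF$ has only reduced singularities. We assume that $\FF$ is \emph{non-dicritical}, that is, every irreducible component of $\DD$ is invariant. The \emph{corners}, where two components meet, are then singular points of $\tF$.

\begin{notation}
The class $\MM$ consists of the non-dicritical $\FF$ such that, at each singular point, $\tF$ is generated by a vector field with two nonzero eigenvalues whose ratio lies in $\C\setminus\Q$.
\end{notation}

Such a point $p$ has exactly two separatrices, which are smooth and tangent to the eigenlines. The \emph{Camacho--Sad index} $\CS(\tF,S,p)$ along a separatrix $S$ is the eigenvalue transverse to $S$ divided by the eigenvalue tangent to $S$. By the index formula \cite{CS}, the indices along a component $D$ of $\DD$ add up to the self-intersection of $D$, a negative integer. Hence
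\begin{equation}\label{two}
\text{if $\FF\in\MM$, every component of $\DD$ carries at least two singular points.}
\end{equation}

Put $D^*=D\setminus\Sing(\tF)$ and take a transversal $\Sigma$ at a point $m\in D^*$. The holonomy $\gamma\mapsto h_\gamma\in\Diff(\Sigma,m)$ of the leaf $D^*$ is the \emph{vanishing holonomy representation} on $D$. A conjugacy is \emph{strict} if it is tangent to the identity. Thus, when $\FF'$ has the same $\sigma$ and the same singular points as $\FF$, their vanishing holonomy representations are strictly conjugated if for each $D$ there is $\phi\in\Diff(\Sigma,m)$, tangent to the identity, with
\begin{equation}\label{hol}
\phi\circ h_\gamma=h'_\gamma\circ\phi\qquad\text{for all }\gamma\in\pi_1(D^*,m).
\end{equation}

If a local diffeomorphism $\Psi$ fixes a smooth curve pointwise, it acts on the normal bundle of that curve as multiplication by a holomorphic function. We call this function the \emph{normal multiplier} $\nu(\Psi)$.

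\subsection{Absolutely dicritical foliations}
A foliation $\LL$ in $(\C^2,0)$ is \emph{$\sigma$-absolutely dicritical} \cite{CC} if $\tL=\sigma^*\LL$ is regular and everywhere transverse to each component of $\DD$. At a corner, the leaves of $\tL$ identify the two branches of $\DD$, and this identification is the \emph{Dulac map}. The notation $\Sep(\tF)\pitchfork\tL$ means that $\tL$ is transverse to both separatrices at each singular point of $\tF$.

\begin{notation}
Let $\LL_0$ be $\sigma$-absolutely dicritical with $\Sep(\tF)\pitchfork\tL_0$. A $\sigma$-absolutely dicritical foliation $\LL$ belongs to $\RR_\FF(\LL_0)$ if $\tL$ shares with $\tL_0$ its Dulac maps and its tangent lines at the points of $\Sing(\tF)$.
\end{notation}

\subsection{Slidings}
By a \emph{pair} $(\FF,\LL)$ at a point $p$ we mean a reduced singularity $\FF$ with non-rational index, together with a regular foliation $\LL$ transverse to both separatrices. We can choose a generator $X$ of $\FF$, a submersion $f$ defining $\LL$, and coordinates $(u,v)$ centered at $p$ such that
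\begin{equation}\label{pair}
X=u\,\partial_u+\lambda v\,\partial_v+O(2),\qquad f=u+v+O(2),\qquad\lambda\notin\Q.
\end{equation}
Here $O(k)$ denotes terms of order at least $k$. The tangency curve $T$ of the pair has equation $Xf=u+\lambda v+O(2)=0$. It is smooth and, since $\lambda\ne1$, $f$ is a coordinate on it. After the blowing-up $v=su$, the foliation $\FF$ and the curve $T$ become
\begin{equation}\label{blow}
\frac{du}{ds}=\frac{u+O(u^2)}{(\lambda-1)s+O(u)}\qquad\text{and}\qquad s=-\frac1\lambda+O(u).
\end{equation}
Let $h\in\Diff(T,p)$ be the holonomy along the positively oriented circle $\{u=0,\ |s|=1/|\lambda|\}$, and write it in the coordinate $f$:
$$G(\FF,f)=f|_T\circ h\circ (f|_T)^{-1}\in\Diff(\C,0).$$

\begin{defi}
The sliding of the pair on a separatrix $S$ is the map $h$ carried to $S$ along the leaves of $\LL$, namely
$$g_S(\FF,\LL)=(f|_S)^{-1}\circ G(\FF,f)\circ f|_S\in\Diff(S,p).$$
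\end{defi}

Exchanging the axes replaces $h$ by $h^{-1}$. We only compare pairs with the same eigenlines, and we always order these in the same way.

\begin{defi}
For $\FF\in\MM$ and $\LL\in\RR_\FF(\LL_0)$, let $S(\FF,\LL)$ be the family of the slidings $g_{D,p}(\tF,\tL)\in\Diff(D,p)$, indexed by the components $D$ of $\DD$ and the singular points $p\in D$. The set of slidings of $\FF$ is the set of these families:
$$\mathfrak S(\FF,\LL_0)=\{S(\FF,\LL):\LL\in\RR_\FF(\LL_0)\}.$$
\end{defi}

\subsection{Statement of the main result}
We write $\Sep(\tF)\para\Sep(\tF')$ when $\FF$ and $\FF'$ are desingularized by the same $\sigma$, $\Sing(\tF)=\Sing(\tF')$, and at each of these points the separatrices of $\tF$ and $\tF'$ have the same tangent lines. In that case $\RR_\FF(\LL_0)=\RR_{\FF'}(\LL_0)$. We write $\CS(\tF)=\CS(\tF')$ when $\CS(\tF,D,p)=\CS(\tF',D,p)$ for all $D$ and $p$.

\begin{theorem}[Truong \cite{Tru}]\label{main}
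Let $\FF,\FF'\in\MM$ satisfy $\Sep(\tF)\para\Sep(\tF')$, and let $\LL_0$ be $\sigma$-absolutely dicritical with $\Sep(\tF)\pitchfork\tL_0$. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] Some germ of biholomorphism tangent to the identity sends $\FF$ to $\FF'$.
\item[(ii)] The vanishing holonomy representations are strictly conjugated, $\CS(\tF)=\CS(\tF')$, and the sets $\mathfrak S(\FF,\LL_0)$ and $\mathfrak S(\FF',\LL_0)$ are equal.
\item[(iii)] The vanishing holonomy representations are strictly conjugated, $\CS(\tF)=\CS(\tF')$, and the sets $\mathfrak S(\FF,\LL_0)$ and $\mathfrak S(\FF',\LL_0)$ have a common element.
\end{enumerate}
\end{theorem}

The substantial implication is (iii)$\Rightarrow$(i). In \cite{Tru} it rests on the analytic classification of pairs. Each singular point is blown up again, two auxiliary radial foliations are introduced, and a holonomy conjugacy is extended through the two new singular points by the method of Mattei and Moussu \cite{MM}. The resulting map need not send $\LL$ to $\LL'$, so it is corrected along the flow of $X$, using a contact computation along $T$ and the implicit function theorem. These local conjugacies are finally matched with the one that the holonomy provides away from the singular points.

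We construct only this last conjugacy, and show that its singularities are removable. The point is that every pair is formally linearizable, and the sliding determines the linearizing coordinate on the leaf space of $\LL$. Equal slidings therefore give a formal conjugacy which is the identity on the divisor. Its coefficients have to be the Laurent coefficients of the analytic conjugacy, so the latter has no negative powers.

The idea of comparing a conjugacy along a punctured separatrix with a formal one is taken from Diaw and Loray's proof of the Mattei--Moussu theorem \cite{DL}. It is developed further by Chaves \cite{Cha}, who spells out the use of the maximum principle. In those papers the fibre through the singular point is invariant. Here it is not, and the slidings are an obstruction to the extension. We apply the comparison directly to the pair $(\FF,\LL)$, so that it replaces the whole construction above, and not only the appeal to \cite{MM}. No result of \cite{Tru,DL,Cha} is used. The finite determinacy of slidings, also treated in \cite{Tru}, is a separate result which we do not discuss.

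Section \ref{local} contains the formal computation and the extension argument. Theorem \ref{main} is proved in Section \ref{global}.

\section{Local conjugacy of pairs}\label{local}

Solving \eqref{blow} in powers of $u$, one sees that the $N$-jet of $G(\FF,f)$ depends only on the $N$-jets of $X$ and $f$. So truncation defines $G(\FF,f)$, as a formal series, for formal $X$ and $f$ of the form \eqref{pair}. It is unchanged by multiplying $X$ by a unit or by a change of coordinates tangent to the identity, and
\begin{equation}\label{nat}
G(\FF,\rho\circ f)=\rho\circ G(\FF,f)\circ\rho^{-1}\qquad\text{for }\rho(z)=z+O(z^2).
\end{equation}
These properties are clear for convergent data, and they follow for formal data by truncation.

\begin{lemma}\label{lin}
For a pair \eqref{pair}, there are formal coordinates $(U,V)=(u,v)+O(2)$ and a formal series $\rho(z)=z+O(z^2)$ such that
$$\FF\text{ is defined by }\ \lambda\frac{dU}{U}-\frac{dV}{V},\qquad\text{and}\qquad\rho\circ f=U+V.$$
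The series $\rho$ is determined by $G(\FF,f)$.
\end{lemma}

\begin{proof}
The eigenvalues are non-resonant: $m+n\lambda\notin\{1,\lambda\}$ for integers $m,n\ge0$ with $m+n\ge2$. By Poincar\'e's formal linearization \cite[\S4]{IY}, we have $X=U\partial_U+\lambda V\partial_V$ in some formal coordinates $(U,V)=(u,v)+O(2)$. Start with these and with $\rho=\Id$. Suppose that
$$\rho\circ f=U+V+P(U,V)+O(k+1),$$
where $P$ is homogeneous of degree $k\ge2$. The linear forms $U+V$ and $U+\lambda V$ are independent, so
$$P=c\,(U+V)^k+(U+\lambda V)\,Q$$
with $c\in\C$ and $Q$ homogeneous of degree $k-1$. Replace $U$, $V$, $\rho$ by
$$Ue^{Q},\qquad Ve^{\lambda Q},\qquad \rho-c\rho^k.$$
The form $\lambda\,dU/U-dV/V$ is unchanged, and now $\rho\circ f=U+V+O(k+1)$. This step modifies only terms of order at least $k$, so the process converges formally.

For the linear pair, the error terms in \eqref{blow} vanish and $h$ is multiplication by $\mu=e^{2\pi i/(\lambda-1)}$. By \eqref{nat}, $\rho$ conjugates $G(\FF,f)$ to $z\mapsto\mu z$. Two distinct such series would differ by a series $z+az^n+\cdots$, with $a\ne0$ and $n\ge2$, commuting with $z\mapsto\mu z$. This would give $\mu^{n-1}=1$, contrary to $\lambda\notin\Q$.
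\end{proof}

\begin{coro}\label{formal}
Let two pairs be given by $(X,f)$ and $(X',f')$ of the form \eqref{pair}, in the same coordinates and with the same $\lambda$. If $G(\FF,f)=G(\FF',f')$, there is a formal diffeomorphism $\hPhi$, tangent to the identity, which sends $\FF$ to $\FF'$, satisfies $f'\circ\hPhi=f$, and preserves every common separatrix of $\FF$ and $\FF'$.
\end{coro}

\begin{proof}
Lemma \ref{lin} gives the same $\rho$ for both pairs, so $\hPhi=(U',V')^{-1}\circ(U,V)$ sends $\FF$ to $\FF'$ and satisfies $f'\circ\hPhi=f$. An invariant curve $V=\sum c_nU^n$ satisfies $(n-\lambda)c_n=0$ for all $n$, so it is the axis $V=0$, and likewise for the other axis. Hence $\hPhi$ sends each separatrix of $\FF$ to the separatrix of $\FF'$ with the same tangent line.
\end{proof}

\begin{prop}\label{ext}
Let $(\FF,\LL)$ and $(\FF',\LL')$ be pairs at $p$ with a common separatrix $S$, represented by a small disc, and with the same index $\lambda$ along $S$. Let $f$ and $f'$ be submersions vanishing at $p$, defining $\LL$ and $\LL'$, and equal on $S$. Let $\Psi$ be a local biholomorphism on a neighborhood of $S\setminus\{p\}$, which fixes $S\setminus\{p\}$ pointwise and sends $(\FF,\LL)$ to $(\FF',\LL')$.
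\begin{enumerate}
\item[(a)] The normal multiplier $\nu(\Psi)$ extends holomorphically to $p$.
\item[(b)] If $\nu(\Psi)(p)=1$ and $\hPhi$ is as in Corollary \ref{formal}, then $\Psi$ extends holomorphically to a neighborhood of $p$, with Taylor series $\hPhi$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $w=0$ be a reduced equation of $S$ and put $x=f$. In the coordinates $(x,w)$, the foliation $\FF$ is generated by $P\partial_x+wQ\partial_w$, where $P(x,0)$ has a simple zero at $0$ and $Q(x,0)/P(x,0)=\lambda/x+r(x)$ with $r$ holomorphic. Setting $y=w\exp(-\int_0^xr)$, we get for $\FF$ the equation
$$\frac{dy}{dx}=B(x,y)=\frac{\lambda}{x}\,y+\sum_{k\ge2}b_k(x)y^k,$$
where each $b_k$ is meromorphic at $0$. Starting from $x'=f'$ and the same $w$, define $r'$, $y'$ and $B'$ in the same way for $\FF'$. (Primes never denote derivatives.) We use the coordinates $(x,y)$ in the source and $(x',y')$ in the target.

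Since $\Psi$ sends $\LL$ to $\LL'$ and fixes the points of $S\setminus\{p\}$, it has the form
$$\Psi=(x,\psi),\qquad\psi=\sum_{k\ge1}a_k(x)y^k,$$
with all the $a_k$ holomorphic on one punctured disc $0<|x|<2\delta$. Since it sends $\FF$ to $\FF'$,
\begin{equation}\label{conj}
\partial_x\psi+B\,\partial_y\psi=B'(x,\psi).
\end{equation}
The coefficient of $y^k$ in this equation gives
\begin{equation}\label{rec}
x\frac{da_k}{dx}+(k-1)\lambda\,a_k=R_k(a_1,\dots,a_{k-1}),
\end{equation}
where $R_1=0$ and each $R_k$ is a polynomial whose coefficients are meromorphic at $0$. In particular $a_1$ is constant. As $\nu(\Psi)=a_1\exp\int_0^x(r'-r)$, this proves (a).

Under the assumptions of (b), we have $a_1=1$ and $\hPhi=(x,\sum_{k\ge1}\hat a_k(x)y^k)$, with $\hat a_k\in\C[[x]]$ and $\hat a_1(0)=1$. The second component of $\hPhi$ satisfies \eqref{conj} in $\C((x))[[y]]$, so the $\hat a_k$ satisfy \eqref{rec} too. Thus $\hat a_1=1=a_1$. Let $k\ge2$, and suppose that for every $j<k$ the Laurent series of $a_j$ is $\hat a_j$. Then the two equations \eqref{rec} have the same right-hand side. Subtracting them term by term, we find that the formal difference $a_k-\hat a_k=\sum_{n\in\Z}c_nx^n$ satisfies
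$$\bigl(n+(k-1)\lambda\bigr)c_n=0\qquad\text{for all }n\in\Z.$$
Since $\lambda\notin\Q$, all the $c_n$ vanish. By induction, every $a_k$ is holomorphic on $|x|<2\delta$, with Taylor series $\hat a_k$.

For some $\varepsilon>0$, the function $\psi$ is holomorphic near the compact set $\{|x|=\delta,\ |y|\le\varepsilon\}$. Cauchy's inequalities give $|a_k|\le C\varepsilon^{-k}$ on $|x|=\delta$, and by the maximum principle the same bound holds on $|x|\le\delta$. So $\sum a_k(x)y^k$ converges on the bidisc $\{|x|<\delta,\ |y|<\varepsilon\}$, which proves (b).
\end{proof}

\section{Strict classification in the class $\MM$}\label{global}

\begin{proof}[Proof of Theorem \ref{main}]
((ii)$\Rightarrow$(iii)) The sets of slidings are nonempty, because $\LL_0\in\RR_\FF(\LL_0)$.

\medskip
((i)$\Rightarrow$(ii)) This direction follows the lines of \cite{Tru}. Let $\Phi$ be a strict conjugacy from $\FF$ to $\FF'$.

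\begin{lemma}\label{lift}
The map $\Phi$ lifts to an automorphism $\tPhi$ of $(M,\DD)$ which fixes each point of $\DD$ and has unipotent differential there.
\end{lemma}

\begin{proof}
We prove this after each blowing-up in turn. Let $c$ be the next center. By hypothesis if $c$ is the origin, and by induction otherwise, the current lift fixes $c$ and its differential $A$ at $c$ is unipotent. So it lifts again, and acts on the new curve $E$ by the M\"obius map induced by $A$.

Centers and corners are singular points. Hence the singular points on $E$ of the current transform of $\FF$ are exactly the images of those of $\tF$ on the strict transform of $E$, and the same holds for $\FF'$. They therefore form a finite set which is invariant under the M\"obius map, and which has at least two elements by \eqref{two}. A unipotent M\"obius map other than the identity is conjugate to $z\mapsto z+1$ and has no such invariant set. So $A=\Id$. In either standard chart, with $E=\{x=0\}$, the new lift is then $(x,t)\mapsto(x+O(x^2),\,t+O(x))$, as required.
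\end{proof}

By Lemma \ref{lift}, $\tPhi$ fixes each singular point and each component, so $\CS(\tF)=\CS(\tF')$. Moreover $\nu(\tPhi)=1$. Hence $\tPhi|_\Sigma$, followed by the projection onto $\Sigma$ along the local leaves of $\tF'$, is tangent to the identity and satisfies \eqref{hol}.

At a singular point, the differential of $\tPhi$ is unipotent and preserves the two lines tangent to the separatrices, so it is the identity. Since also $\tPhi|_\DD=\Id$, for each $\LL\in\RR_\FF(\LL_0)$ the foliation $\Phi_*\LL$ belongs to $\RR_\FF(\LL_0)$. The map $\tPhi|_\DD=\Id$ conjugates the slidings of $(\tF,\tL)$ to those of $(\tF',\tPhi_*\tL)$, that is, $S(\FF,\LL)=S(\FF',\Phi_*\LL)$. Thus $\mathfrak S(\FF,\LL_0)\subset\mathfrak S(\FF',\LL_0)$, and $\Phi^{-1}$ gives the other inclusion.

\medskip
((iii)$\Rightarrow$(i)) Choose $\LL,\LL'\in\RR_\FF(\LL_0)$ with $S(\FF,\LL)=S(\FF',\LL')$.

Let $p$ be a singular point. We can define $\tL$ and $\tL'$ near $p$ by submersions $f$ and $f'$ which vanish at $p$ and agree on $\DD$; at a corner this is possible because the Dulac maps are equal. The two foliations are tangent at $p$, so $df(p)=df'(p)$. As $\tF$ and $\tF'$ have the same eigenlines and indices, both pairs have the form \eqref{pair} in the same coordinates. Equality of the slidings now reads $G(\tF,f)=G(\tF',f')$. Fix a formal conjugacy $\hPhi_p$ given by Corollary \ref{formal}.

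Let $D$ be a component of $\DD$, and take $\phi$ as in \eqref{hol}. We spread $\phi$ along $D^*$ in the usual way. For $q\in D^*$, holonomy transport along a path in $D^*$ from $q$ to $m$ gives submersions $H,H':(M,q)\to(\Sigma,m)$ defining $\tF$ and $\tF'$. Let $\pi,\pi':(M,q)\to(D,q)$ be the projections along $\tL$ and $\tL'$. Then $(\pi,H)$ and $(\pi',H')$ are charts at $q$, and we set
$$\Psi_D=(\pi',H')^{-1}\circ(\pi,\phi\circ H).$$
Another path replaces $H$ and $H'$ by $h_\gamma\circ H$ and $h'_\gamma\circ H'$ for some $\gamma$, which by \eqref{hol} leaves $\Psi_D$ unchanged. So $\Psi_D$ is well defined near $D^*$. It fixes $D^*$ pointwise and sends $(\tF,\tL)$ to $(\tF',\tL')$.

By Proposition \ref{ext}(a), $\nu(\Psi_D)$ is holomorphic on the compact curve $D$, hence constant. Its value at $m$ is the derivative of $\phi$, which is $1$. By Proposition \ref{ext}(b), $\Psi_D$ extends to each singular point $p\in D$, with Taylor series $\hPhi_p$. At a corner the two extensions have the same Taylor series, so they coincide. The maps $\Psi_D$ therefore define a single holomorphic map $\Psi$ near $\DD$, which sends $\tF$ to $\tF'$ and fixes $\DD$ pointwise with normal multiplier $1$.

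The map $\Phi=\sigma\circ\Psi\circ\sigma^{-1}$ is holomorphic on a punctured neighborhood of the origin and tends to $0$ at the origin, so it extends holomorphically. Near a generic point of the first exceptional curve we have $\sigma(x,t)=(x,xt)$ and $\Psi(x,t)=(x+O(x^2),\,t+O(x))$. Hence $\Phi(x,xt)=(x,xt)+O(x^2)$ for generic $t$. So $\Phi$ is a germ of biholomorphism tangent to the identity, and it sends $\FF$ to $\FF'$.
\end{proof}

\end{document}
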